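\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OI}{\mathfrak{I}}
\newcommand{\gf}{\mathsf{g}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf A direct proof of the discreteness criterion\\[1mm] for canonical systems}
\\[6mm]
{\small
\textbf{Abstract:}
For a two-dimensional canonical system $y'=zJHy$ in the limit point case, R.~Romanov and H.~Woracek
characterised discreteness of the spectrum by a condition on the diagonal entries of $H$.
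We give a short proof of their theorem, starting from the definition of the model operator.
It rests on two facts about the inverse of that operator:
\begin{quote}
Cutting the interval at a point produces an off-diagonal block of rank at most one.
\\[1mm]
The diagonal blocks are controlled by the inequality $2xy\leq x^2+y^2$.
\end{quote}
Neither a comparison with a diagonal system nor oscillation theory is needed.
The same two facts give the theorems of Romanov and Woracek on the distribution of eigenvalues,
for all growth functions of order larger than $1$, without Matsaev's theorem or the theory of
symmetrically normed ideals.
}
\end{flushleft}

\section{Introduction}

Let $-\infty<a<b\leq\infty$, and consider the canonical system
\[
	y'(t)=zJH(t)y(t),\quad t\in[a,b),\qquad
	J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
	H=\begin{pmatrix}h_1&h_3\\h_3&h_2\end{pmatrix}.
\]
The following hypotheses on the Hamiltonian $H$ are in force in the whole paper.
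\begin{itemize}
\item[$\triangleright$] $H(t)$ is real, positive semidefinite and nonzero for a.e.\ $t$, and $H$ is
	integrable on $[a,c)$ for each $c<b$.
\item[$\triangleright$] $\int_a^b\tr H=\infty$ and $\int_a^b h_1<\infty$.
\end{itemize}
These are the hypotheses of \cite{RW20}, where it is also explained that integrability of $h_1$ is only a
normalisation. The system and the boundary condition $y_1(a)=0$ define a selfadjoint, possibly multivalued,
operator $A$; see Section~2. Put
\[
	\Omega(t):=\Big(\int_t^b h_1\cdot\int_a^t h_2\Big)^{1/2},\quad t\in[a,b).
\]

\subsubsection*{Discreteness of the spectrum}

Our main purpose is a simple proof of the following result, which settled de~Branges' question about the
structure Hamiltonians of de~Branges spaces.

\begin{theorem}[{\cite[Theorem~1.1]{RW20}}]\label{T:disc}
	The spectrum of $A$ is discrete if and only if $\lim_{t\nearrow b}\Omega(t)=0$.
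\end{theorem}

\noindent
For strings the criterion goes back to I.S.~Kac and M.G.~Krein \cite{KK58}. For general Hamiltonians we know
of three approaches; a survey of the area is \cite{ReW25}.
\begin{itemize}
\item[$\triangleright$] R.~Romanov and H.~Woracek remove $h_3$ by their Independence Theorem. This requires
	a weak form of Matsaev's theorem on real parts of Volterra operators. They obtain that result, and also the
	diagonal case, by the dyadic method of A.B.~Aleksandrov, S.~Janson, V.V.~Peller and R.~Rochberg \cite{AJPR02}.
\item[$\triangleright$] C.~Remling and K.~Scarbrough \cite{RS20} start from the oscillation theoretic
	description of the essential spectrum in \cite{RS18}. They remove $h_3$ by comparing Pr\"ufer angles, and
	treat the diagonal case with Riccati and Schr\"odinger equations.
\item[$\triangleright$] J.~Eckhardt and A.~Kostenko \cite{EK21} deduce criteria for generalized indefinite
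	strings from known results on integral operators. They point out that these can be transferred to canonical
	systems by the correspondence between the two models.
\end{itemize}
Each approach passes to another spectral problem. The proof given here works with $A^{-1}$ itself, and the
only fact it takes from the theory of canonical systems is that $A$ is selfadjoint.

\subsubsection*{Summability and limit superior properties}

In the next two theorems we assume that $\sigma(A)$ is discrete and that $\int_t^bh_1>0$ for all $t<b$.
We list the eigenvalues so that $0<|\lambda_1|\leq|\lambda_2|\leq\ldots$, continuing with $|\lambda_n|=\infty$
if there are only finitely many. A \emph{growth function of order} $\rho>0$ is a continuously differentiable
function $\gf\colon[0,\infty)\to(0,\infty)$ with $\gf'>0$ and $\lim_{r\to\infty}r\gf'(r)/\gf(r)=\rho$.
We read $1/\gf(\infty)$ as $0$.

\begin{theorem}[{\cite[Theorem~1.3]{RW20}}]\label{T:sum}
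	For every growth function $\gf$ of order $\rho>1$,
	\[
		\sum_{n=1}^\infty\frac1{\gf(|\lambda_n|)}<\infty
		\quad\Leftrightarrow\quad
		\int_a^b\frac1{\gf(1/\Omega(t))}\cdot\frac{h_1(t)\,dt}{\int_t^bh_1}<\infty .
	\]
\end{theorem}

\noindent
Choose $a=c_0<c_1<\ldots$ with $\int_{c_n}^bh_1=2^{-n}\int_a^bh_1$, and set
\begin{equation}\label{E:omega}
	J_n:=[c_{n-1},c_n),\qquad \omega_n:=\Big(\int_{J_n}h_1\cdot\int_{J_n}h_2\Big)^{1/2},\qquad n\geq1.
\end{equation}
The nonincreasing rearrangement of a nonnegative null sequence $(\alpha_n)$ is written $(\alpha_n^*)$.

\begin{theorem}[{\cite[Theorem~1.5]{RW20}}]\label{T:limsup}
	For every growth function $\gf$ of order $\rho>1$,
	\begin{align*}
		\limsup_{n\to\infty}\frac n{\gf(|\lambda_n|)}<\infty
		&\quad\Leftrightarrow\quad
		\limsup_{n\to\infty}\frac n{\gf(1/\omega_n^*)}<\infty,
		\\
		\lim_{n\to\infty}\frac n{\gf(|\lambda_n|)}=0
		&\quad\Leftrightarrow\quad
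		\lim_{n\to\infty}\frac n{\gf(1/\omega_n^*)}=0 .
	\end{align*}
\end{theorem}

\begin{remark}
	The sequence used in \cite[Theorem~1.5]{RW20} differs from \eqref{E:omega} by a constant factor, and
	possibly in its first term. The factor does not affect the conditions, by \eqref{E:M} below. Neither does
	a change of one term, which shifts the rearrangement by at most one place.
\end{remark}

\subsubsection*{Outline of the proofs}

Let $B:=A^{-1}$, and cut $[a,b)$ at a point $c$. The resulting off-diagonal block of $B$ has rank at most one,
and its norm is exactly $\Omega(c)$, whatever $h_3$ may be. This gives necessity in Theorem~\ref{T:disc}.
It also shows that finitely many cuts change $B$ only by an operator of finite rank. The diagonal blocks which
remain are bounded by local versions of $\Omega$, and this gives sufficiency.
Counting the cuts, we find that each of the sequences $(1/|\lambda_n|)$ and $(\omega_n^*)$ is dominated by a
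multiple of the arithmetic means of the other. Theorems~\ref{T:sum} and~\ref{T:limsup} follow from this.

The individual tools are familiar from scalar Hardy operators. Testing with indicator functions and the
weights in Lemma~\ref{L:form} come from the weighted Hardy inequality and the related compactness criterion;
see \cite{Muc72,Stu73}. Estimating singular values by partitioning the interval is the method of
\cite{EEH88,EEH97}. The numbers $\omega_n$, and the use of adjacent dyadic intervals for lower bounds, are
taken from \cite{AJPR02} and \cite[Appendix~A]{RW20}. Our contribution is to apply these tools directly to
$B$ in the space $L^2(H)$, so that $h_3$ never has to be removed.

\subsubsection*{Organisation of the manuscript}

Sections~2 and~3 contain the complete proof of Theorem~\ref{T:disc}, and Section~4 the proofs of
Theorems~\ref{T:sum} and~\ref{T:limsup}. Section~5 is a supplement, in which we recover the criterion for
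bounded invertibility and the Independence Theorem.

\section{The inverse of the model operator}

Let $L^2(H)$ be the Hilbert space of measurable functions $f\colon[a,b)\to\mathbb C^2$ with
$\int_a^bf^*Hf<\infty$, modulo functions of norm zero, with inner product $(f,g):=\int_a^bg^*Hf$.
By definition, $A$ consists of all pairs $(y,f)\in L^2(H)\times L^2(H)$ such that $y$ has a locally absolutely
continuous representative with
\[
	y'=JHf\ \text{ a.e.},\qquad y_1(a)=0 .
\]
Since $\int_a^b\tr H=\infty$, this linear relation is selfadjoint \cite[Chapters~2 and~3]{Rem18}. Its spectrum
is that of its operator part.\footnote{The model space of \cite{RW20} is a closed subspace of ours which
contains the domain of $A$. Its orthogonal complement lies in the multivalued part of $A$, so the operator
part is the same.}

Denote by $e_1,e_2$ the standard basis of $\mathbb C^2$, by $P_I$ the orthogonal projection $f\mapsto\one_If$,
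and by $\mathcal D$ the dense subspace of those $f\in L^2(H)$ which vanish near $b$. The Cauchy--Schwarz
inequality for the matrix $H(t)\geq0$ gives
\begin{equation}\label{E:CS}
	|(Hf)_j|\leq\sqrt{h_j}\cdot\sqrt{f^*Hf},\qquad j=1,2 .
\end{equation}
We claim that $B:=A^{-1}$ is a selfadjoint operator, and that
\begin{equation}\label{E:B}
	(Bf)(t)=-\Big(\int_a^t(Hf)_2\Big)e_1-\Big(\int_t^b(Hf)_1\Big)e_2,\qquad f\in\mathcal D .
\end{equation}
This formula is well known, cf.\ \cite{KW07,RW20}. To verify it, call the right side $y$. Then $y'=JHf$ and
$y_1(a)=0$. Near $b$ the function $y$ is a constant multiple of $e_1$, so $y\in L^2(H)$ and $(y,f)\in A$.
Thus the selfadjoint relation $A^{-1}$ is densely defined, hence single-valued, and \eqref{E:B} holds.
In particular $0$ is not an eigenvalue of $A$. By the spectral theorem, $\sigma(A)$ is discrete if and only
if $B$ is compact.

For $c\in(a,b)$ set
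\[
	u_c:=\one_{[c,b)}e_1,\qquad v_c:=\one_{[a,c)}e_2,\qquad\text{so that}\quad\|u_c\|\,\|v_c\|=\Omega(c).
\]

\begin{lemma}\label{L:corner}
	If $B$ is bounded, then $P_{[a,c)}BP_{[c,b)}f=-(f,u_c)\,v_c$ for all $f\in L^2(H)$.
\end{lemma}
\begin{proof}
	Let $f\in\mathcal D$, and apply \eqref{E:B} to $P_{[c,b)}f$ at a point $t<c$. The first integral is $0$ and
	the second is $(f,u_c)$. The general case follows by continuity.
\end{proof}

\noindent
For an interval $I=[c,d)\subseteq[a,b)$ set
\[
	\Omega_I:=\sup_{t\in I}\Big(\int_t^dh_1\cdot\int_c^th_2\Big)^{1/2}.
\]

\begin{lemma}\label{L:form}
	If $f\in\mathcal D$ vanishes outside $I$, then $|(Bf,f)|\leq4\,\Omega_I\|f\|^2$.
\end{lemma}
\begin{proof}
	Put $F:=\sqrt{f^*Hf}$, $p(t):=(\int_t^dh_1)^{1/2}$ and $q(t):=(\int_c^th_2)^{1/2}$. On $I$ we have $h_1=0$
	a.e.\ where $p=0$, and $h_2=0$ a.e.\ where $q=0$. With $0/0:=0$, substitution gives
	\[
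		\int_t^d\frac{h_1}p=2p(t),\qquad\int_c^s\frac{h_2}q=2q(s).
	\]
	By \eqref{E:B} we have $(Bf,f)=-2\RE\iint\overline{(Hf)_2(t)}\,(Hf)_1(s)\,ds\,dt$, where this and the
	following double integrals extend over $c<t<s<d$. Now \eqref{E:CS} and $2xy\leq x^2+y^2$ yield
	\begin{equation}\label{E:Schur}
	\begin{aligned}
		|(Bf,f)|&\leq2\iint\sqrt{h_2(t)h_1(s)}\,F(t)F(s)\,ds\,dt
		\\
		&\leq\iint\Big(F(t)^2q(t)\frac{h_1(s)}{p(s)}+F(s)^2p(s)\frac{h_2(t)}{q(t)}\Big)\,ds\,dt
		=4\int_IpqF^2 .
	\end{aligned}
	\end{equation}
	It remains to note that $pq\leq\Omega_I$ and $\int_IF^2=\|f\|^2$.
\end{proof}

\begin{corollary}\label{C:cut}
	Assume that $\Omega$ is bounded. Then $B$ is bounded. If $N\geq0$ points divide $[a,b)$ into intervals $I$
	with $\Omega_I\leq\varepsilon$, then there is an operator $R$ with $\rank R\leq2N$ and
	$\|B-R\|\leq4\varepsilon$.
\end{corollary}
\begin{proof}
	By Lemma~\ref{L:form} with $I=[a,b)$, the quadratic form of $B$ is bounded on the dense subspace
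	$\mathcal D$. As $B$ is symmetric and closed, it is bounded.

	Number the intervals $I_0,\ldots,I_N$ from left to right. By Lemma~\ref{L:form}, the block diagonal operator
	$\sum_jP_{I_j}BP_{I_j}$ has norm at most $4\varepsilon$. The remainder $R$ is the sum of the $N$ operators
	$P_{I_0\cup\ldots\cup I_{j-1}}BP_{I_j}$, $1\leq j\leq N$, and their adjoints. Each has rank at most one by
	Lemma~\ref{L:corner}.
\end{proof}

\section{Discreteness of the spectrum}

\begin{proof}[Proof of Theorem~\ref{T:disc}]
	Let $B$ be compact. If $u_c=0$ for some $c$, then $\Omega$ vanishes near $b$. Otherwise, the unit vectors
	$\hat u_c:=u_c/\|u_c\|$ tend weakly to $0$ as $c\nearrow b$, because they are supported in $[c,b)$.
	By Lemma~\ref{L:corner},
	\begin{equation}\label{E:nec}
		\Omega(c)=\|P_{[a,c)}B\hat u_c\|\leq\|B\hat u_c\|,
	\end{equation}
	and the right side tends to $0$.

	Conversely, let $\Omega(t)\to0$. Since $\Omega$ is continuous on $[a,b)$, it is bounded. Given
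	$\varepsilon>0$, choose $c$ with $\Omega\leq\varepsilon$ on $[c,b)$, and divide $[a,c)$ into finitely many
	intervals $I$ with $\int_I\tr H\leq\varepsilon$. These intervals and $[c,b)$ all satisfy
	$\Omega_I\leq\varepsilon$. By Corollary~\ref{C:cut}, $B$ is within $4\varepsilon$ of an operator of finite
	rank. Hence $B$ is compact.
\end{proof}

\section{Summability and limit superior conditions}

In this section $B$ is compact and $\int_t^bh_1>0$ for all $t<b$. The singular values of $B$ are
$s_n=1/|\lambda_n|$. We use two standard facts about the singular values of a compact operator
\cite[Chapter~II]{GK69}. First, $s_n=\inf\{\|B-R\|:\rank R<n\}$. Second, Ky Fan's inequality
$\sum_{k=1}^n|(Bf_k,g_k)|\leq\sum_{k=1}^ns_k$ holds for any two orthonormal systems $(f_k)$ and $(g_k)$.

Recall \eqref{E:omega}. We have $c_n\nearrow b$ and $\int_{J_n}h_1=\int_{c_n}^bh_1=2^{-n}\int_a^bh_1$.
Therefore $\omega_n\leq\Omega(c_n)\to0$, and
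\begin{equation}\label{E:dyadic}
	\int_t^bh_1\cdot\int_{c_{j-1}}^th_2\leq2\sum_{k=j}^l2^{k-l}\omega_k^2,\qquad t\in J_l,\ 1\leq j\leq l .
\end{equation}
For a nonnegative null sequence $(\alpha_n)$ write $\bar\alpha_n:=\frac1n(\alpha_1^*+\ldots+\alpha_n^*)$.

\begin{theorem}\label{T:means}
	For all $n\geq1$ we have $\omega_n^*\leq\bar\omega_n\leq\sqrt2\,\bar s_n$ and $s_n\leq48\,\bar\omega_n$.
\end{theorem}
\begin{proof}
	For each $k$ with $\omega_k>0$, let $f_k$ and $g_k$ be the unit vectors in the directions of
	$\one_{J_{k+1}}e_1$ and $\one_{J_k}e_2$. Each of the two systems is orthonormal. Lemma~\ref{L:corner} with
	$c=c_k$ gives
	\[
		|(Bf_k,g_k)|=\|\one_{J_{k+1}}e_1\|\,\|\one_{J_k}e_2\|=\omega_k/\sqrt2 .
	\]
	Summing over the indices of the $n$ largest $\omega_k$ and using Ky Fan's inequality, we obtain the first
	assertion.

	For the second put $\varepsilon:=6\bar\omega_n$, which is positive since $\int_a^bh_2=\infty$. Call $J_k$
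	\emph{large} if $\omega_k>\varepsilon$. As $\varepsilon\geq\omega_n^*$, fewer than $n$ intervals are large,
	so their numbers $\omega_k$ add up to at most $n\bar\omega_n=n\varepsilon/6$.

	Cut $[a,b)$ at the endpoints of each large $J_k$, and divide this $J_k$ further into
	$m_k:=\lceil\omega_k/\varepsilon\rceil$ intervals $I$ with
	\[
		\frac{\int_Ih_1}{\int_{J_k}h_1}+\frac{\int_Ih_2}{\int_{J_k}h_2}=\frac2{m_k}.
	\]
	The product of the two fractions is at most $m_k^{-2}$, whence $\Omega_I\leq\omega_k/m_k\leq\varepsilon$.
	Every other interval $I$ of the partition is a union of consecutive $J_k$ with $\omega_k\leq\varepsilon$, and
	satisfies $\Omega_I\leq2\varepsilon$ by \eqref{E:dyadic}. A large $J_k$ accounts for at most
	$m_k+1<3\omega_k/\varepsilon$ cuts, so the total number $N$ of cuts is less than $n/2$.
	Corollary~\ref{C:cut} gives $s_n\leq8\varepsilon=48\,\bar\omega_n$.
\end{proof}

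\noindent
No more operator theory is needed. Let $\gf$ be a growth function of order $\rho>1$, fix $\tau\in(1,\rho)$,
and consider the continuous increasing function
\[
	M(x):=\frac1{\gf(1/x)},\qquad M(0):=0 .
\]
For every $K\geq1$ there is a constant $C$ such that
\begin{equation}\label{E:M}
	M(\gamma x)\leq C\gamma^\tau M(x),\qquad \gamma,x\in[0,K].
\end{equation}
Indeed, $xM'(x)/M(x)\to\rho$ as $x\searrow0$. So $x^{-\tau}M(x)$ increases and $x^{-\rho-1}M(x)$ decreases
near $0$, and up to constant factors they do so on all of $(0,K^2]$. The first property gives \eqref{E:M} for
$\gamma\leq1$, and the second gives it for $1\leq\gamma\leq K$.

The next lemma is a version of Hardy's inequality for arithmetic means.

\begin{lemma}\label{L:means}
	Let $(\alpha_n)$ and $(\beta_n)$ be nonincreasing null sequences with $\beta_n=O(\bar\alpha_n)$. Then each of
	the properties
	\begin{equation}\label{E:three}
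		\sup_n nM(\alpha_n)<\infty,\qquad \lim_{n\to\infty}nM(\alpha_n)=0,\qquad\sum_nM(\alpha_n)<\infty
	\end{equation}
	passes from $(\alpha_n)$ to $(\beta_n)$.
\end{lemma}
\begin{proof}
	Fix $\theta\in(1/\tau,1)$ and put $\delta:=\theta\tau-1>0$. Since
	$\sum_{k\leq n}k^{-\theta}\leq n^{1-\theta}/(1-\theta)$, we have
	$\bar\alpha_n\leq(1-\theta)^{-1}\max_{k\leq n}(k/n)^\theta\alpha_k$. Hence \eqref{E:M} gives
	\begin{equation}\label{E:max}
		nM(\beta_n)\leq C\max_{k\leq n}\Big[\Big(\frac kn\Big)^\delta\,kM(\alpha_k)\Big].
	\end{equation}
	This settles the first property. For the second, treat $k\leq\sqrt n$ and $k>\sqrt n$ separately.
	For the third, monotonicity gives $k^{1+\delta}M(\alpha_k)\leq(1+\delta)\sum_{j\leq k}j^\delta M(\alpha_j)$.
	Inserting this in \eqref{E:max}, we find
	\[
		\sum_nM(\beta_n)\leq C'\sum_jj^\delta M(\alpha_j)\sum_{n\geq j}n^{-1-\delta}\leq C''\sum_jM(\alpha_j).
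		\qedhere
	\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:sum} and~\ref{T:limsup}]
	By Theorem~\ref{T:means} and Lemma~\ref{L:means}, each property in \eqref{E:three} holds for $(s_n)$ if and
	only if it holds for $(\omega_n^*)$. For the first two properties, this is Theorem~\ref{T:limsup}.

	For Theorem~\ref{T:sum} it remains to compare $\sum_kM(\omega_k)$ with $\int_a^bM(\Omega)\,d\mu$, where
	$d\mu(t):=h_1(t)\,dt/\int_t^bh_1$. Note that $\mu(J_l)=\log2$ for every $l$. With $\omega_0:=0$ we have
	\[
		\frac{\omega_{l-1}}{\sqrt2}\leq\Omega(t)\leq3\max_{k\leq l}2^{(k-l)/4}\omega_k,\qquad t\in J_l .
	\]
	The left inequality follows by restricting the two integrals in $\Omega(t)$ to $[c_l,b)$ and $J_{l-1}$.
	The right one follows from \eqref{E:dyadic} with $j=1$, since $2\sum_{i\geq0}2^{-i/2}<9$. By \eqref{E:M},
	\[
		\frac1C\,M(\omega_{l-1})\leq\int_{J_l}M(\Omega)\,d\mu\leq C\sum_{k\leq l}2^{(k-l)\tau/4}M(\omega_k),
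	\]
	with $C$ independent of $l$. Summation over $l$ shows that the series and the integral converge together.
\end{proof}

\section{Bounded invertibility and the Independence Theorem}

We return to the standing hypotheses of the introduction.

\subsection{Bounded invertibility}

The first assertion of the next theorem is \cite[Theorem~5.1]{RW20}.

\begin{theorem}\label{T:ess}
	Let $L:=\limsup_{t\nearrow b}\Omega(t)$. Then $0\notin\sigma(A)$ if and only if $L<\infty$. In this case
	\[
		\frac1{4L}\leq\dist\big(0,\sigma_{\rm ess}(A)\big)\leq\frac1L,
	\]
	where $1/0$ and the distance to the empty set are read as $\infty$.
\end{theorem}
\begin{proof}
	We have $0\notin\sigma(A)$ if and only if $B$ is bounded. By Lemma~\ref{L:corner} and
	Corollary~\ref{C:cut}, this holds if and only if $\Omega$ is bounded. Assume this is so. For each compact
	operator $K$, \eqref{E:nec} gives $\Omega(c)\leq\|B-K\|+\|K\hat u_c\|$ whenever $u_c\neq0$, and hence
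	$L\leq\|B-K\|$. The partition used in Section~3 exists for every $\varepsilon>L$. Thus the essential norm of
	$B$ lies in $[L,4L]$. Since $B$ is selfadjoint, its essential norm equals $1/\dist(0,\sigma_{\rm ess}(A))$.
\end{proof}

\begin{remark}
	Combining Theorems~1.1 and~1.3 of \cite{RS20} gives the same lower bound, and the upper bound
	$\frac2{3-\sqrt5}\cdot\frac1L$. The direct argument removes the factor $\frac2{3-\sqrt5}\approx2.62$.
\end{remark}

\subsection{The Independence Theorem}

We have not used the Independence Theorem, but it too has a short proof in the present setting. The idea of
this proof is that of \cite{RW20}. Working in $L^2(H)$ avoids the square root of $H$ and reduces four auxiliary
integral operators to one.

Let $\OI$ be an operator ideal. Membership in $\OI$ depends only on approximation numbers, and is understood
in this way for operators between different spaces. Following \cite{RW20}, we say that the \emph{weak Matsaev
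Theorem} holds in $\OI$ if $\RE T\in\OI$ implies $T\in\OI$ for every integral operator $T$ in $L^2(a,b)$ with
kernel $\one_{t<s}\varphi(t)\overline{\kappa(s)}$, where $\kappa\in L^2(a,b)$ and $\varphi\in L^2(a,c)$ for all
$c<b$. Let $B_{\rm d}$ be the operator $B$ of the Hamiltonian $\diag(h_1,h_2)$.

\begin{theorem}[{\cite[Theorem~2.3]{RW20}}]
	If $B_{\rm d}\in\OI$, then $B\in\OI$. The converse is true whenever the weak Matsaev Theorem holds in $\OI$.
\end{theorem}
\begin{proof}
	By Theorem~\ref{T:ess} we may assume that $\Omega$, $B$ and $B_{\rm d}$ are bounded. The estimate of the double
	integral in \eqref{E:Schur} is valid for every nonnegative $F\in L^2(a,b)$. Taking $F=|g_1|+|g_2|$ with unit
	vectors $g_1,g_2$, we see that the operator $S$ in $L^2(a,b)$ with kernel $\one_{t<s}\sqrt{h_2(t)h_1(s)}$ is
	bounded.

	Read quotients with denominator $0$ as $0$. By \eqref{E:CS}, $V_jf:=(Hf)_j/\sqrt{h_j}$ defines a contraction
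	from $L^2(H)$ to $L^2(a,b)$, and $V_j^*g=(g/\sqrt{h_j})e_j$. So $V_jV_j^*$ is multiplication by
	$\one_{\{h_j>0\}}$, while $V_1V_2^*=V_2V_1^*$ is multiplication by $r:=h_3/\sqrt{h_1h_2}\in[-1,1]$.
	Formula \eqref{E:B} says that $B=-V_2^*SV_1-V_1^*S^*V_2$. Hence $S\in\OI$ implies $B\in\OI$, and
	\[
		V_1BV_1^*=-2\RE(rS),\qquad V_2BV_1^*=-S-r(rS)^* .
	\]
	For the diagonal Hamiltonian $S$ is the same and $r=0$, so $B_{\rm d}\in\OI$ if and only if $S\in\OI$.
	This proves the first assertion. If $B\in\OI$ and the weak Matsaev Theorem holds, the first identity gives
	$rS\in\OI$, and then the second gives $S\in\OI$.
\end{proof}

\begin{thebibliography}{AJPR02}

\bibitem[AJPR02]{AJPR02}
A.B.~Aleksandrov, S.~Janson, V.V.~Peller and R.~Rochberg.
An interesting class of operators with unusual Schatten--von Neumann behavior.
In: \emph{Function spaces, interpolation theory and related topics (Lund, 2000)}. De Gruyter, Berlin, 2002, 61--149.

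\bibitem[EK21]{EK21}
J.~Eckhardt and A.~Kostenko.
Generalized indefinite strings with purely discrete spectrum. arXiv:2106.13138.

\bibitem[EEH88]{EEH88}
D.E.~Edmunds, W.D.~Evans and D.J.~Harris.
Approximation numbers of certain Volterra integral operators.
\emph{J. London Math. Soc. (2)} 37 (1988), 471--489.

\bibitem[EEH97]{EEH97}
D.E.~Edmunds, W.D.~Evans and D.J.~Harris.
Two-sided estimates of the approximation numbers of certain Volterra integral operators.
\emph{Studia Math.} 124 (1997), 59--80.

\bibitem[GK69]{GK69}
I.C.~Gohberg and M.G.~Krein.
\emph{Introduction to the theory of linear nonselfadjoint operators}.
Transl. Math. Monogr. 18. Amer. Math. Soc., Providence, 1969.

\bibitem[KK58]{KK58}
I.S.~Kac and M.G.~Krein.
Criteria for the discreteness of the spectrum of a singular string (Russian).
\emph{Izv. Vyssh. Uchebn. Zaved. Mat.} 1958, no.~2, 136--153.

\bibitem[KW07]{KW07}
M.~Kaltenb\"ack and H.~Woracek.
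Canonical differential equations of Hilbert--Schmidt type.
\emph{Oper. Theory Adv. Appl.} 175 (2007), 159--168.

\bibitem[Muc72]{Muc72}
B.~Muckenhoupt. Hardy's inequality with weights. \emph{Studia Math.} 44 (1972), 31--38.

\bibitem[ReW25]{ReW25}
J.~Reiffenstein and H.~Woracek.
Spectral properties of canonical systems: discreteness and distribution of eigenvalues. arXiv:2504.00182.

\bibitem[Rem18]{Rem18}
C.~Remling. \emph{Spectral theory of canonical systems}. De Gruyter, Berlin, 2018.

\bibitem[RS18]{RS18}
C.~Remling and K.~Scarbrough.
Oscillation theory and semibounded canonical systems. arXiv:1811.07067.

\bibitem[RS20]{RS20}
C.~Remling and K.~Scarbrough.
The essential spectrum of canonical systems.
\emph{J. Approx. Theory} 254 (2020), 105395. arXiv:1908.02266.

\bibitem[RW20]{RW20}
R.~Romanov and H.~Woracek.
Canonical systems with discrete spectrum.
\emph{J. Funct. Anal.} 278 (2020), 108318. Numbering refers to arXiv:1904.03662, version of April 2019.

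\bibitem[Stu73]{Stu73}
C.A.~Stuart.
The measure of non-compactness of some linear integral operators.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 71 (1973), 167--179.

\end{thebibliography}

\end{document}
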